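\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathscr{G}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Lam}{\boldsymbol{\Lambda}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Linear Precoding Games for Wideband Non-Cooperative Systems:\\
Exact Conditions for Diagonal and Unique Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scutari, Palomar and Barbarossa showed that the precoding games played by $Q$ interfering links over $N$ carriers, under power and spectral mask constraints, have a Nash equilibrium (NE) that diagonalizes the channels. They also stated that the resulting power control game has a unique NE if the crosstalk matrix of each carrier has spectral radius below one. We replace both statements with necessary and sufficient conditions on the channel gains. First, the gains force \emph{every} NE to be diagonal if and only if a spectral condition holds on each pair of carriers and either $N=2$ or no three users are strongly connected in the interference graph. In particular, spectral masks can create non-diagonal equilibria at arbitrarily weak crosstalk. Second, the per-carrier spectral radius condition does not imply uniqueness. We give the exact condition for all $Q$ and $N$, for the power control game and for the precoding games, and show that checking it is coNP-complete already for two users. Finally, we obtain valid per-carrier conditions with optimal constants. For row or column sums of the crosstalk matrices, the threshold is $N/(2N-2)$.
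\end{abstract}

\section{Introduction and Motivation}

Consider $Q$ wideband links that share a band without cooperating. Source $q$ multiplies a block $\m s_q$ of $N$ uncorrelated unit-energy symbols by a precoder $\m F_q\in\mathbb C^{N\times N}$, and destination $q$ observes
\begin{equation}\label{io}
\m y_q=\m C_{qq}\m F_q\m s_q+\sum_{r\ne q}\m C_{qr}\m F_r\m s_r+\m n_q ,
\end{equation}
where $\m C_{qr}$ is the channel from source $r$ and $\m n_q$ is noise. In \cite{SPB}, each link maximizes either its mutual information (game $\G_1$) or its rate with finite constellations (game $\G_2$), subject to a power budget and a spectral mask. Theorem~1 of \cite{SPB} shows that both games have a NE in which every user sends uncorrelated signals on the $N$ carriers, with powers that solve a vector power control game $\G$. Theorem~2 of \cite{SPB} states that $\G$ has a unique NE if
\begin{equation}\tag{C1}\label{C1}
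\rho(\m H(k))<1\qquad\text{for every carrier }k,
\end{equation}
where $\m H(k)$ is the matrix of normalized crosstalk gains and $\rho$ is the spectral radius. Two questions remain. 1) When are \emph{all} equilibria diagonal, so that none is lost in passing to $\G$? 2) Exactly which gains guarantee a unique NE?

Most of the literature concerns the vector game, introduced in \cite{Yu}. The standard sufficient conditions for uniqueness are $\rho(\m H^{\max})<1$, where $\m H^{\max}$ is the entrywise maximum of the $\m H(k)$ \cite{LP,Async}, and positive definiteness of every $\m I+\m H(k)$ \cite{LP}; see also \cite{SLS}. The case $Q=N=2$ is analyzed completely in \cite{RPD}. For the matrix games without masks, the MIMO results of \cite{MIMO} give uniqueness, and hence diagonality, when $\rho(\m H^{\max})<1$. Sufficient conditions that allow more general constraints are in \cite{SFPP}.

We answer both questions for every number of users and carriers. Theorem~\ref{T1} characterizes the gains for which all equilibria are diagonal, whatever the phases, noise levels, budgets and masks. When there is no such guarantee, Theorem~\ref{T2} gives a sufficient condition that takes the masks into account. Theorem~\ref{T3} and Corollary~\ref{Cmat} characterize the gains that guarantee uniqueness in the vector and matrix games. It turns out that \eqref{C1} is neither necessary nor sufficient, so the uniqueness part of \cite[Theorem 2]{SPB} needs correction. Theorem~\ref{T4} supplies per-carrier conditions that are valid and whose constants cannot be improved.

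Section~\ref{S2} describes the games. Sections~\ref{S3} and~\ref{S4} treat diagonality and uniqueness, Section~\ref{S5} gives examples, and Section~\ref{S6} concludes. The proofs are in the appendices.

\section{System Model and Problem Formulation}\label{S2}

\subsection{System model}

Let $Q,N\ge2$. We use the model of \cite{SPB}, with the following assumptions.

\smallskip\noindent\textbf{A.1} Interference is treated as noise, and $\m n_q$ is white Gaussian with variance $\nu_q>0$.

\smallskip\noindent\textbf{A.2} The channels are circulant: $\m C_{qr}=\m W\diag(c_{qr}(k))_k\m W^H$, where $\m W$ is the unitary IFFT matrix. The direct responses $c_{qq}(k)$ are nonzero.

\smallskip
Let $\m X_q=\m W^H\m F_q\m F_q^H\m W$ be the covariance of user $q$ in the frequency domain, with entries $X_q(k,l)$. There are two constraints.

\smallskip\noindent\textbf{Co.1} Power budget: $\Tr\m X_q\le P_q$, where $0<P_q<\infty$.

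\smallskip\noindent\textbf{Co.2} Spectral mask: $X_q(k,k)\le\bar p_q(k)$, where $0<\bar p_q(k)\le\infty$.

\smallskip
Let $\Gamma_q\ge1$ be the gap fixed by the constellations and the target error rate, with $\Gamma_q=1$ in $\G_1$. For $r\neq q$ put
\[
a_{qr}(k)=\sqrt{\Gamma_q}\,\frac{c_{qr}(k)}{c_{qq}(k)},\qquad
\m A_{qr}=\diag(a_{qr}(k))_k,\qquad
\sigma_q(k)=\frac{\Gamma_q\nu_q}{|c_{qq}(k)|^2}.
\]
Every choice of complex $a_{qr}(k)$ and positive $\sigma_q(k)$ comes from some channel. The normalized covariance of noise plus interference is
\[
\m R_q=\diag(\sigma_q(k))_k+\sum_{r\ne q}\m A_{qr}\m X_r\m A_{qr}^H .
\]
The \emph{gains} are the $Q\times Q$ matrices $\m H(k)$ with $H_{qr}(k)=|a_{qr}(k)|^2$ and zero diagonal.\footnote{The matrix in \cite{SPB} has entries $H_{qr}(k)P_r/P_q$, set to zero when user $q$ or $r$ never uses carrier $k$. The factor $P_r/P_q$ is a similarity common to all carriers. Unused carriers are covered by Theorem~\ref{T3}.} The \emph{phases} are the arguments of the $a_{qr}(k)$. The \emph{operating conditions} are the noise levels $\sigma_q(k)$, the budgets and the masks.

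For $1\le s\le\infty$ and a positive vector $\m w$, let $\|\m x\|_{s,\m w}=\|(w_qx_q)_q\|_s$. The same symbol denotes the induced matrix norm. We write $x^\pm=\max(\pm x,0)$, entrywise for vectors.

\subsection{Problem formulation}

The error covariance of the MMSE receiver of link $q$ is
$\m E_q=(\m I+\Gamma_q\m F_q^H\m W\m R_q^{-1}\m W^H\m F_q)^{-1}$. The payoff is $-\frac1N\log\det\m E_q$ in $\G_1$. In $\G_2$ it is $\frac1N\sum_k\phi_q(E_q(k,k))$, where
\[
\phi_q(e)=\log\Big(1+\frac{1/e-1}{\Gamma_q}\Big),\qquad
\phi_q''(e)=\frac1{e^2}-\frac{(\Gamma_q-1)^2}{((\Gamma_q-1)e+1)^2}>0 .
\]
By Jensen's inequality,
$\sum_k\phi_q(E_q(k,k))\le\Tr\phi_q(\m E_q)=\log\det(\m I+\m R_q^{-1}\m X_q)$.
Equality is reached by multiplying $\m F_q$ on the right by a unitary matrix that diagonalizes $\m E_q$, which leaves $\m X_q$ unchanged (cf.\ \cite[Appendix A]{SPB}). Hence, for both $\G_1$ and $\G_2$, the equilibrium covariances are exactly the equilibria of the \emph{matrix game}
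\begin{equation}\label{mg}
\underset{\m X_q\succeq\m 0}{\text{maximize}}\ \log\det(\m R_q+\m X_q)
\quad\text{subject to Co.1 and Co.2},\qquad q=1,\dots,Q .
\end{equation}
Uniqueness always refers to the covariances. A NE is \emph{diagonal} if every $\m X_q$ is diagonal.

The \emph{vector game} $\G$ is \eqref{mg} restricted to $\m X_q=\diag(p_q(k))_k$. With $\m p(k)=(p_q(k))_q$, its equilibria are the solutions of the waterfilling equations
\begin{equation}\label{wf}
p_q(k)=\Big[\mu_q-\sigma_q(k)-[\m H(k)\m p(k)]_q\Big]_0^{\bar p_q(k)},\qquad
\sum_kp_q(k)=\min\Big\{P_q,\sum_k\bar p_q(k)\Big\},
\end{equation}
where $\mu_q\in\mathbb R$ and $[\,\cdot\,]_0^b$ is the projection onto $[0,b]$. We use two known facts. The game $\G$ always has a NE \cite{Rosen}. By Hadamard's inequality, its equilibria are precisely the diagonal equilibria of \eqref{mg} \cite[Theorem 1]{SPB}.

\section{Necessity of the Channel-Diagonalizing Structure}\label{S3}

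Say that the network has a \emph{fixed topology} if each cross link is either absent on all carriers or nonzero on all carriers. This holds almost surely when the links that are present have continuously distributed responses. The \emph{interference graph} then has an arc $r\to q$ whenever $H_{qr}(k)>0$. For carriers $k\ne l$, define $\m K(k,l)$ by
\[
K_{qr}(k,l)=\sqrt{H_{qr}(k)H_{qr}(l)} .
\]

\begin{theorem}\label{T1}
Let gains with a fixed topology be given. Every NE of the matrix game is diagonal, for all phases and all operating conditions, if and only if
\begin{gather}
\rho(\m K(k,l))<1\quad\text{for all }k\ne l,\quad\text{and}\tag{D1}\label{D1}\\
N=2,\ \text{or each strongly connected component has at most two users.}\tag{D2}\label{D2}
\end{gather}
If \eqref{D1} fails, a non-diagonal NE can occur without masks. If \eqref{D2} fails, one can occur with at most one masked carrier per user.
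\end{theorem}
\begin{proof} See Appendix~\ref{AB}. \end{proof}

\noindent\textbf{Remark 1 -- The role of the masks.} Condition \eqref{D2} does not involve the size of the gains. With three mutually interfering users and three carriers, no bound on the crosstalk alone excludes non-diagonal equilibria. In the construction, a receiver uses its masked carrier to observe the interference, which is correlated with the interference on its other carriers. A non-diagonal NE is never isolated, since conjugating all $\m X_q$ by one diagonal unitary matrix preserves equilibria.

\medskip
For such networks, a guarantee must use more than the gains. Put $\hat p_q(k)=\min\{P_q,\bar p_q(k)\}$ and
\begin{equation}\label{kappa}
\kappa=\max\left\{1,\ \max_q\frac{\max_k\big(\sigma_q(k)+[(\m I+\m H(k))\hat{\m p}(k)]_q\big)}{\min_k\bar p_q(k)}\right\}.
\end{equation}
Without masks, $\kappa=1$.

\begin{theorem}\label{T2}
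For arbitrary gains and phases, every NE of the matrix game is diagonal if, for some $s\in[1,\infty]$ and $\m w>\m 0$,
\begin{equation}\tag{D3}\label{D3}
\kappa\,\rho(\m H(k))\,\|\m H(l)\|_{s,\m w}<1\qquad\text{for all }k\ne l .
\end{equation}
\end{theorem}
\begin{proof} See Appendix~\ref{AC}. \end{proof}

\noindent\textbf{Remark 2 -- Sharpness.} The constant $1$ in \eqref{D3} is optimal. If all cross gains equal $1/(Q-1)$ and there are no masks, then for $\m w=\m 1$ the left side equals $1$, and \eqref{D1} fails. Nor can the norm be replaced by the spectral radius, even without masks and with a smaller constant; see the end of Appendix~\ref{AB}.

\section{Uniqueness of NE}\label{S4}

We need some definitions first. Given nonempty sets of carriers $\mathcal D_1,\dots,\mathcal D_Q$, call the operating conditions \emph{compatible} if no best response of any user $q$ in $\G$ puts power outside $\mathcal D_q$. This device is from \cite{SPB}. The choice $\mathcal D_q=\{1,\dots,N\}$ imposes no restriction.

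A \emph{pattern} is a tuple $T=(T_1,\dots,T_Q)$ of sets of carriers. Let $\m D(k)$ be the diagonal $Q\times Q$ matrix whose $q$-th entry is $1$ if $k\in T_q$ and $0$ otherwise, and put
\begin{equation}\label{Delta}
\Delta(T)=\det\begin{bmatrix}
\m I+\m D(1)\m H(1)&&&-\m D(1)\\
&\ddots&&\vdots\\
&&\m I+\m D(N)\m H(N)&-\m D(N)\\
\m I&\cdots&\m I&\m 0
\end{bmatrix}.
\end{equation}
When the first $N$ diagonal blocks are invertible, a Schur complement gives
\begin{equation}\label{schur}
\Delta(T)=\Big(\prod_k\det\big(\m I+\m D(k)\m H(k)\big)\Big)
\det\Big(\sum_k\big(\m I+\m D(k)\m H(k)\big)^{-1}\m D(k)\Big).
\end{equation}

\begin{theorem}\label{T3}
Let arbitrary gains and nonempty sets $\mathcal D_q$ be given. The game $\G$ has a unique NE for all compatible operating conditions if and only if
\begin{equation}\tag{U1}\label{U1}
\Delta(T)>0\qquad\text{whenever }\ \emptyset\ne T_q\subseteq\mathcal D_q\ \text{ for all }q .
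\end{equation}
If \eqref{U1} fails, then for any prescribed budgets and no masks there are compatible noise levels with at least two equilibria.
\end{theorem}
\begin{proof} See Appendix~\ref{AD}. \end{proof}

A diagonal NE always exists, so Theorems~\ref{T1} and~\ref{T3} together settle uniqueness for $\G_1$ and $\G_2$.

\begin{corollary}\label{Cmat}
For gains with a fixed topology, the matrix game has a unique NE for all phases and operating conditions if and only if \eqref{D1}, \eqref{D2} and \eqref{U1} hold, the last with $\mathcal D_q=\{1,\dots,N\}$.
\end{corollary}

For two users, the criterion shows what has to be added to \eqref{C1}.

\begin{corollary}\label{Ctwo}
Let $Q=2$, $\alpha_k=H_{12}(k)>0$ and $\beta_k=H_{21}(k)>0$. Assume \eqref{C1}, that is, $\alpha_k\beta_k<1$, and put $\omega_k=1/(1-\alpha_k\beta_k)$. Then the vector and matrix games have the same equilibria. The NE is unique for all operating conditions if and only if
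\begin{equation}\tag{U2}\label{U2}
\frac{\sum_{k\in S}\omega_k\alpha_k}{\sum_{k\in S}\omega_k}\cdot
\frac{\sum_{k\in S}\omega_k\beta_k}{\sum_{k\in S}\omega_k}<1
\qquad\text{for every nonempty set $S$ of carriers.}
\end{equation}
For rational gains, deciding \eqref{U1} is coNP-complete, even in this special case.
\end{corollary}
\begin{proof} See Appendix~\ref{AD}. \end{proof}

Unless $\mathrm P=\mathrm{NP}$, therefore, no exact criterion can be checked in polynomial time. We now give simple per-carrier conditions. Let
\[
\gamma_{s,N}=\max_{n\le N}\Big\|\m I_n-\tfrac1n\m 1\m 1^T\Big\|_s\ \ge1 .
\]
Then $\gamma_{2,N}=1$ and $\gamma_{1,N}=\gamma_{\infty,N}=2-2/N$. These are finite versions of Franchetti's constant; see \cite{SS}.

\begin{theorem}\label{T4}
Suppose that, for some $s\in[1,\infty]$ and $\m w>\m 0$,
\begin{equation}\tag{U3}\label{U3}
\|\m H(k)\|_{s,\m w}<1/\gamma_{s,N}\qquad\text{for all }k .
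\end{equation}
Then $\G$ has a unique NE for all operating conditions. Without masks, so does the matrix game. Conversely, for every $s$ and $N$ there is a game $\G$ with at most $4N$ users, unit budgets and no masks that has several equilibria and satisfies $\|\m H(k)\|_s\le1/\gamma_{s,N}$ for all $k$.
\end{theorem}
\begin{proof} See Appendix~\ref{AE}. \end{proof}

\noindent\textbf{Remark 3 -- Physical interpretation.} The last matrix in \eqref{schur} measures how the users' total powers respond to their water levels. Condition \eqref{C1} makes the other factors positive, but it does not control this one, which is where the budgets couple the carriers. For two users, \eqref{U2} says that the gains must be averaged over the shared carriers before they are multiplied.

\medskip
\noindent\textbf{Remark 4 -- Comparison with previous conditions.} By Theorem~\ref{T3}, every valid uniqueness condition that uses only the gains and the sets $\mathcal D_q$ implies \eqref{U1}. This includes the conditions of \cite{LP,Async} quoted in the introduction. For $Q=N=2$, \eqref{U1} reduces to $(\alpha_1+\alpha_2)(\beta_1+\beta_2)<4$, which was found in \cite{RPD}. The principle behind Theorem~\ref{T3} is coherent orientation, which Robinson \cite{Rob} showed to govern unique solvability of affine variational inequalities. Our proof is direct and does not use his theorem.

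The case $s=2$ of \eqref{U3} is already covered by a scaled form of the positive definiteness argument of \cite{LP}. The cases $s=\infty$ and $s=1$ bound weighted row and column sums by $N/(2N-2)$. The bound $1$ given for these sums in \cite[Corollary 2]{SPB} thus does not ensure uniqueness for any $N\ge3$. The gap in \cite[Appendix B]{SPB} is that an inequality obtained for one carrier $k_q$ per user is subsequently used on every carrier.

\section{Examples}\label{S5}

All three examples have unit budgets and no masks.

\medskip
\noindent\textbf{Example 1}: \emph{Condition \eqref{C1} does not give uniqueness.} Let $Q=N=2$, $(\alpha_1,\alpha_2)=(3,\varepsilon)$ and $(\beta_1,\beta_2)=(\varepsilon,3)$, so that $\rho(\m H(k))=\sqrt{3\varepsilon}$ is as small as we like. Let the noise levels be $(1,5/2)$ for user~1 and $(5/2,1)$ for user~2. If each user $q$ puts all its power on carrier $q$, its water level is $2$, while noise plus interference on its other carrier is $5/2+\varepsilon$. If the users swap carriers, these numbers are $7/2$ and $4$. Both profiles are equilibria. This failure can also be deduced from the analysis in \cite{RPD}.

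\medskip
\noindent\textbf{Example 2}: \emph{The diagonal restriction can cost an unbounded factor.} Let $N=2$, $Q\ge3$, $1/(Q-1)\le h<1$, $\m A_{qr}=\sqrt h\diag(1,-1)$ and $\sigma_q(k)=\sigma$. Each $\m I+\m H(k)$ is positive definite, so the flat allocation is the only NE of $\G$ \cite{LP}. It gives each user a rate below $\log2$. In the matrix game, let everyone transmit along $(1,1)/\sqrt2$. All interference then lies along $(1,-1)/\sqrt2$ and has power $(Q-1)h\ge1$, so this is a NE. Its rate per user is $\frac12\log(1+1/\sigma)$, which is unbounded as $\sigma\to0$. The signaling scheme is the interference alignment of Cadambe and Jafar \cite{CJ}.

\medskip
\noindent\textbf{Example 3}: \emph{One dominant interferer per carrier.} Let $N=Q$. On carrier $k$, let user $k$ reach all other receivers with gain $1/2$, and let the other cross gains be zero. Then \eqref{U3} holds with $s=\infty$, so both games have a unique NE for every $Q$ and all noise levels. In contrast, $\rho(\m H^{\max})=(Q-1)/2$, and $\m I+\m H(k)$ is not positive definite for $Q\ge17$.

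\section{Conclusions}\label{S6}

We have determined which channel gains force all equilibria of the wideband precoding games to be diagonal, and which force the equilibrium to be unique. The conditions are exact as guarantees over all phases and operating conditions. A particular game may still have a unique NE when they fail. Our non-diagonal equilibria use specially chosen phases and noise levels, and we have not settled whether all equilibria are diagonal for almost every channel realization.

\appendix

\section{Two Lemmas on Best Responses}\label{AA}

\begin{lemma}\label{L1}
At any NE of the matrix game there are numbers $\lambda_q(k)>0$ such that, for all $q$ and $k$,
\begin{equation}\label{row}
\sum_{l\ne k}\lambda_q(l)|X_q(k,l)|^2\le\sum_{l\ne k}\lambda_q(l)|R_q(k,l)|^2 ,
\end{equation}
and $\max_k\lambda_q(k)\le\kappa\min_k\lambda_q(k)$.
\end{lemma}

\begin{proof}
Drop the index $q$. The masks are positive, so Slater's condition holds in \eqref{mg}. Let $\lambda(k)$ be the sum of the budget multiplier and the $k$-th mask multiplier, and let $\Lam=\diag(\lambda(k))_k$. The KKT conditions give
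\[
\Lam\succeq(\m R+\m X)^{-1}\succ\m 0,\qquad \Lam\m X=(\m R+\m X)^{-1}\m X .
\]
Hence $\m Z=\m R+\m X-\Lam^{-1}$ satisfies $\m Z\succeq\m 0$ and $\m Z\Lam\m X=\m 0$. The $(k,k)$ entry of the last identity is
\[
\lambda(k)Z(k,k)X(k,k)+\sum_{l\ne k}\lambda(l)\big(R(k,l)+X(k,l)\big)\overline{X(k,l)}=0 .
\]
The first term is nonnegative, so
$\sum_{l\ne k}\lambda(l)|X(k,l)|^2\le\sum_{l\ne k}\lambda(l)|R(k,l)||X(k,l)|$.
The Cauchy--Schwarz inequality gives \eqref{row}.

The last claim is trivial if $\lambda$ is constant. Otherwise, let $k$ maximize $\lambda$. Its mask multiplier is positive, so $X(k,k)=\bar p(k)$. The positive semidefinite matrices $\Lam^{1/2}\m X\Lam^{1/2}$ and $\Lam^{1/2}\m Z\Lam^{1/2}$ have product zero and difference $\m I-\Lam^{1/2}\m R\Lam^{1/2}\preceq\m I$. The first is therefore the positive part of this difference, and so is at most $\m I$. Thus $\lambda(k)\le1/\bar p(k)$. For every $l$, the inequality $Z(l,l)\ge0$ gives $1/\lambda(l)\le R(l,l)+X(l,l)$, which is at most the numerator in \eqref{kappa}. Multiplying these two bounds proves the claim.
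\end{proof}

We shall combine \eqref{row} with the bound
\begin{equation}\label{tri}
|R_q(k,l)|\le\sum_rK_{qr}(k,l)\,|X_r(k,l)|,\qquad k\ne l .
\end{equation}

\begin{lemma}\label{L2}
Let $\m X_q\succeq\m 0$ be nonzero, and put $\m J_q=\m X_q+\sum_{r\ne q}\m A_{qr}\m X_r\m A_{qr}^H$. Suppose that for each $q$ there are a diagonal matrix $\Lam_q=\diag(\lambda_q(k))_k\succeq\m I$ and a matrix $\m Z_q\succeq\m 0$ with the same off-diagonal entries as $\m J_q$, such that $\m Z_q\Lam_q\m X_q=\m 0$. Set $P_q=\Tr\m X_q$. Set $\bar p_q(k)=X_q(k,k)$, assumed positive, where $\lambda_q(k)>1$, and $\bar p_q(k)=\infty$ elsewhere. Then $(\m X_q)_q$ is a NE for suitable noise levels.
\end{lemma}

\begin{proof}
Drop $q$. For large $\tau$, the matrix $\tau\Lam^{-1}+\m Z-\m J$ is diagonal with positive diagonal entries. Take these as the noise levels. Then $\m R+\m X=\tau\Lam^{-1}+\m Z$. The gradient $\m G=(\m R+\m X)^{-1}$ of the payoff therefore satisfies $\tau\m G\preceq\Lam$ and $\tau\m G\m X=\Lam\m X$. For every feasible $\m X'$,
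\begin{align*}
\tau\Tr\big(\m G(\m X'-\m X)\big)&\le\Tr\big(\Lam(\m X'-\m X)\big)\\
&=\Tr(\m X'-\m X)+\sum_k(\lambda(k)-1)\big(X'(k,k)-X(k,k)\big)\le0 .
\end{align*}
By concavity, $\m X$ is a best response.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{AB}

\subsection{Sufficiency}

Assume \eqref{D1} and \eqref{D2}, and take any NE. If $N=2$, then by \eqref{row} and \eqref{tri} the vector $\bxi=(|X_q(1,2)|)_q$ satisfies $\m 0\le\bxi\le\m K(1,2)\bxi$. Iterating and using \eqref{D1} gives $\bxi=\m 0$.

Otherwise, order the strongly connected components so that arcs between components go forward. We argue by induction, assuming that the users in earlier components have diagonal covariances. If the next component is a single user $q$, then $\m R_q$ is diagonal, and by \eqref{row} so is $\m X_q$.

Suppose instead that it consists of two users, say $1$ and $2$. Put $\alpha_k=H_{12}(k)>0$ and $\beta_k=H_{21}(k)>0$. The spectral radius of a principal submatrix of a nonnegative matrix is at most that of the matrix, so \eqref{D1} gives
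\begin{equation}\label{pair}
\alpha_k\beta_k\alpha_l\beta_l<1,\qquad k\ne l .
\end{equation}
Let $x_{kl}=|X_1(k,l)|^2$ and $y_{kl}=|X_2(k,l)|^2$ for $k\ne l$, and $x_{kk}=y_{kk}=0$. Both arrays are symmetric. For each $k$, \eqref{row} reads
\[
\sum_l\lambda_1(l)x_{kl}\le\alpha_k\sum_l\lambda_1(l)\alpha_ly_{kl},\qquad
\sum_l\lambda_2(l)y_{kl}\le\beta_k\sum_l\lambda_2(l)\beta_lx_{kl}.
\]
Multiply the first inequality by $\lambda_2(k)/\alpha_k$ and the second by $\lambda_1(k)\alpha_k$, and sum over $k$. Exchanging $k$ and $l$ in the two equalities below, we obtain
\begin{align*}
\sum_{k,l}\frac{\lambda_2(k)\lambda_1(l)}{\alpha_k}x_{kl}
&\le\sum_{k,l}\lambda_2(k)\lambda_1(l)\alpha_ly_{kl}
=\sum_{k,l}\lambda_1(k)\alpha_k\lambda_2(l)y_{kl}\\
&\le\sum_{k,l}\lambda_1(k)\alpha_k\lambda_2(l)\beta_k\beta_lx_{kl}
=\sum_{k,l}\frac{\lambda_2(k)\lambda_1(l)}{\alpha_k}\,\alpha_k\beta_k\alpha_l\beta_l\,x_{kl}.
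\end{align*}
By \eqref{pair} all $x_{kl}$ vanish, and then so do all $y_{kl}$. This completes the induction.

\subsection{Necessity of \eqref{D1}}

Suppose that $\rho=\rho(\m K(k,l))\ge1$. By the Perron--Frobenius theorem there is $\bxi\ne\m 0$ with $\m K(k,l)\bxi=\rho\bxi$ and $0\le\xi_q\le1/2$. Choose the phases so that all $a_{qr}(k)\ge0$ and all $a_{qr}(l)\le0$. With $\m e_k$ denoting the coordinate vectors, let
\[
\m X_q=\m u_q\m u_q^T,\qquad \m u_q=\cos\vartheta_q\,\m e_k+\sin\vartheta_q\,\m e_l,\qquad \cos\vartheta_q\sin\vartheta_q=\xi_q .
\]
The only off-diagonal entries of $\m J_q$ that can be nonzero are $J_q(k,l)=J_q(l,k)=(1-\rho)\xi_q$. Lemma~\ref{L2} applies with $\Lam_q=\m I$ and
$\m Z_q=(\rho-1)(\m e_k\m e_k^T+\m e_l\m e_l^T-\m X_q)$.
It gives a non-diagonal NE without masks.

\subsection{Necessity of \eqref{D2}}

Let $N\ge3$, and let $r_1,r_2,r_3$ be distinct users in one strongly connected component. Let $\mathcal U$ be the set of users reachable from this component, including its members. For $q\notin\mathcal U$, take $\m X_q=\m e_1\m e_1^T$, $\m Z_q=\m 0$ and $\Lam_q=\m I$. Such a user receives no interference from $\mathcal U$, so $\m J_q$ is diagonal, as Lemma~\ref{L2} requires.

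For $q\in\mathcal U$, let $\delta_i(q)$ be the length of a shortest directed path from $r_i$ to $q$. Fix $\varepsilon>0$ smaller than every positive gain. Let $\m X_q=\m u_q\m u_q^T$, where $\m u_q$ vanishes outside the first three carriers and
\[
u_q(j)=\varepsilon^{(\delta_k(q)+\delta_l(q)-\delta_j(q))/2}
\qquad\text{whenever }\{j,k,l\}=\{1,2,3\}.
\]
Thus $X_q(j,k)=\varepsilon^{\delta_l(q)}$.

Now fix $q\in\mathcal U$. At most one of the $\delta_i(q)$ is zero, so we can label the three carriers $j,k,l$ so that $\delta_k(q),\delta_l(q)\ge1$. Choose the phases at receiver $q$ so that, for all $r$, $a_{qr}(j)\le0$ and $a_{qr}(k),a_{qr}(l)\ge0$. Then
\[
J_q(j,k)=\varepsilon^{\delta_l(q)}-\sum_{r\in\mathcal U}K_{qr}(j,k)\,\varepsilon^{\delta_l(r)}<0 .
\]
Indeed, the predecessor $r$ of $q$ on a shortest path from $r_l$ has $\delta_l(r)=\delta_l(q)-1$ and $K_{qr}(j,k)>\varepsilon$. In the same way, $J_q(j,l)<0$.

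Let $\Lam_q$ have entry $L>1$ at $j$ and $1$ elsewhere, and put $\m v=\Lam_q\m u_q$. Let $\m Z_q$ be the real symmetric matrix, supported on the first three carriers, that agrees with $\m J_q$ off the diagonal and whose diagonal is determined by $\m Z_q\m v=\m 0$. In particular,
\[
Z_q(k,k)=\frac{-L\,J_q(j,k)u_q(j)-J_q(k,l)u_q(l)}{u_q(k)}\longrightarrow+\infty
\qquad\text{as }L\to\infty,
\]
and likewise $Z_q(l,l)\to+\infty$, while $Z_q(k,l)$ stays fixed. For large $L$, the quadratic form of $\m Z_q$ is therefore positive definite on the span of $\m e_k$ and $\m e_l$. Together with the null vector $\m v$, these two vectors span the first three coordinates, so $\m Z_q\succeq\m 0$. Also $\m Z_q\Lam_q\m X_q=\m Z_q\m v\m u_q^T=\m 0$. Lemma~\ref{L2} gives a non-diagonal NE with at most one masked carrier per user. \qed

\medskip
To justify the last claim of Remark~2, start from this construction with arbitrarily small gains. Replace $\m X_q$, $\m Z_q$ and $\m A_{qr}$ by $\Lam_q^{1/2}\m X_q\Lam_q^{1/2}$, $\Lam_q^{1/2}\m Z_q\Lam_q^{1/2}$ and $\Lam_q^{1/2}\m A_{qr}\Lam_r^{-1/2}$. Lemma~\ref{L2} then applies with the identity in place of $\Lam_q$, so no masks are needed. Each $\m H(k)$ has undergone a diagonal similarity, and its spectral radius is still arbitrarily small.

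\section{Proof of Theorem \ref{T2}}\label{AC}

Take a NE and fix a carrier $k$. For $l\ne k$, let $\bxi(l)=(|X_q(k,l)|)_q$. Lemma~\ref{L1} and \eqref{tri} give
\begin{equation}\label{rowk}
\sum_{l\ne k}\xi_q(l)^2\le\kappa\sum_{l\ne k}[\m K(k,l)\bxi(l)]_q^2\qquad\text{for all }q .
\end{equation}
This inequality is preserved if $\xi_q(l)$ is multiplied by $w_q$ and every gain $H_{qr}$ by $w_q/w_r$. We may therefore assume that $\m w=\m 1$.

We first apply the Schur test to $\m H(k)$. Choose $\theta>\rho(\m H(k))$ with $\kappa\theta\|\m H(l)\|_s<1$ for all $l\ne k$. The vectors $\m u=(\theta\m I-\m H(k))^{-1}\m 1$ and $\m v=(\theta\m I-\m H(k)^T)^{-1}\m 1$ are positive, and they satisfy $\m H(k)\m u\le\theta\m u$ and $\m H(k)^T\m v\le\theta\m v$. Let $1/s+1/t=1$ and $b_q=(u_qv_q)^{1/t}/u_q$. Then
\begin{equation}\label{stest}
\|\m H(k)\m y\|_{t,\m b}\le\theta\|\m y\|_{t,\m b}\qquad\text{for }\m y\ge\m 0 .
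\end{equation}
For $t=\infty$, this follows from $\m H(k)\m u\le\theta\m u$. For $t<\infty$, H\"older's inequality gives
\[
[\m H(k)\m y]_q^t\le(\theta u_q)^{t-1}\sum_rH_{qr}(k)u_r(y_r/u_r)^t ,
\]
and \eqref{stest} follows on multiplying by $b_q^t=v_qu_q^{1-t}$ and summing over $q$.

Given $\bxi\ge\m 0$, put $y_q=(b_q\xi_q^2)^{1/t}/b_q$ and $z_q=(b_q\xi_q^2)^{1/s}$, with $0^0=1$. Then $\xi_q^2=y_qz_q$. The Cauchy--Schwarz inequality, H\"older's inequality and \eqref{stest} yield
\begin{align*}
\sum_qb_q[\m K(k,l)\bxi]_q^2&\le\sum_qb_q[\m H(k)\m y]_q[\m H(l)\m z]_q\\
&\le\theta\|\m y\|_{t,\m b}\,\|\m H(l)\|_s\|\m z\|_s
=\theta\|\m H(l)\|_s\sum_qb_q\xi_q^2 .
\end{align*}
Multiplying \eqref{rowk} by $b_q$ and summing over $q$, we get
\[
\sum_{l\ne k}\big(1-\kappa\theta\|\m H(l)\|_s\big)\sum_qb_q\xi_q(l)^2\le0 .
\]
Hence every $\bxi(l)$ vanishes. Since $k$ was arbitrary, the NE is diagonal. \qed

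\section{Proofs of Theorem \ref{T3} and Corollary \ref{Ctwo}}\label{AD}

Extend \eqref{Delta} to $\m D(k)=\diag(d_q(k))_q$ with $d_q(k)\in[0,1]$, and call the result $\Delta(d)$. It vanishes exactly when the system
\begin{equation}\label{lin}
x_q(k)=d_q(k)\big(m_q-[\m H(k)\m x(k)]_q\big)\quad\text{for all }q,k,\qquad
\sum_k\m x(k)=\m 0,
\end{equation}
has a nonzero solution $(\m x,\m m)$. Each $d_q(k)$ enters only one row of the matrix, and does so affinely. Therefore
\begin{equation}\label{multi}
\Delta(d)=\sum_T\Delta(T)\prod_q\Big(\prod_{k\in T_q}d_q(k)\prod_{k\notin T_q}(1-d_q(k))\Big).
\end{equation}
If some $T_q$ is empty, the column of $m_q$ is zero, so $\Delta(T)=0$.

\subsection{Sufficiency of \eqref{U1}}

Take two equilibria. Let $\m x$ be the difference of their powers and $\m m$ the difference of their water levels. The projection in \eqref{wf} is nondecreasing and $1$-Lipschitz, so \eqref{lin} holds for some $d_q(k)\in[0,1]$. For $k\notin\mathcal D_q$ we have $x_q(k)=0$, and we take $d_q(k)=0$.

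If $x_q(k)=0$ for all $k$, pick $k_q\in\mathcal D_q$, redefine $d_q$ as the indicator of $\{k_q\}$, and redefine $m_q=[\m H(k_q)\m x(k_q)]_q$. This preserves \eqref{lin}. Now every $d_q$ has nonempty support contained in $\mathcal D_q$. By \eqref{U1}, all terms of \eqref{multi} are nonnegative, and the term in which each $T_q$ is the support of $d_q$ is positive. Hence $\Delta(d)>0$ and $\m x=\m 0$.

\subsection{Necessity of \eqref{U1}}

Suppose that $\Delta(T)\le0$ with $\emptyset\ne T_q\subseteq\mathcal D_q$. Pick $k_q\in T_q$, and let $T^0_q=\{k_q\}$. For the pattern $T^0$ and any gains, \eqref{lin} forces $\m x=\m 0$ and then $\m m=\m 0$. So $\Delta(T^0)$ never vanishes. It equals $1$ at zero gains, and by continuity it is positive.

On the segment joining the indicators of $T^0$ and $T$ there is thus a point $d$ with $\Delta(d)=0$. It satisfies $d_q(k_q)=1$, and $d_q(k)>0$ exactly for $k\in T_q$. Let $(\m x,\m m)$ be a nonzero solution of \eqref{lin}. Then $\m x\ne\m 0$, since $\m x=\m 0$ would force $\m m=\m 0$. Scale the solution so that $\sum_k|x_q(k)|\le P_q$ for all $q$, and put
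\[
z_q(k)=[(\m I+\m H(k))\m x(k)]_q-m_q .
\]
By \eqref{lin}, $d_q(k)z_q(k)=-(1-d_q(k))x_q(k)$. Hence $z_q(k_q)=0$, $x_q(k)z_q(k)\le0$ for $k\in T_q$, and $x_q(k)=0$ for $k\notin T_q$.

Let $\pi_q=P_q-\sum_kx_q(k)^+=P_q-\sum_kx_q(k)^-\ge0$, and define
\[
p_q^{(1)}(k)=x_q(k)^++\pi_q1_{\{k=k_q\}},\qquad
p_q^{(0)}(k)=x_q(k)^-+\pi_q1_{\{k=k_q\}} .
\]
These profiles exhaust the budgets and differ by $\m x$. They also satisfy
$p_q^{(1)}(k)z_q(k)^+=p_q^{(0)}(k)z_q(k)^-=0$. For $k\in T_q$ set
\[
\sigma_q(k)=\tau+z_q(k)^--[(\m I+\m H(k))\m p^{(0)}(k)]_q ,
\]
with $\tau$ large enough to make these numbers positive. Then, for $k\in T_q$,
\begin{align*}
\tau-\sigma_q(k)-[\m H(k)\m p^{(0)}(k)]_q&=p_q^{(0)}(k)-z_q(k)^-,\\
\tau+m_q-\sigma_q(k)-[\m H(k)\m p^{(1)}(k)]_q&=p_q^{(1)}(k)-z_q(k)^+ .
\end{align*}
Taking positive parts shows that both profiles satisfy \eqref{wf} on $T_q$ without masks, with water levels $\tau$ and $\tau+m_q$.

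For $k\notin T_q$, take $\sigma_q(k)>\sigma_q(k_q)+P_q+\sum_rH_{qr}(k_q)P_r$. The right side bounds the water level of user $q$ against all feasible strategies of the others, so carrier $k$ is never used. The noise levels are therefore compatible, and both profiles are equilibria. \qed

\subsection{Two users}

Under the hypotheses of Corollary~\ref{Ctwo}, $\rho(\m K(k,l))=(\alpha_k\beta_k\alpha_l\beta_l)^{1/4}<1$. By Theorem~\ref{T1}, the two games have the same equilibria.

For a pattern with nonempty $T_1,T_2$, put $S=T_1\cap T_2$ and $n_q=|T_q\setminus S|$. Formula \eqref{schur} becomes
\[
\Delta(T)=\Big(\prod_{k\in S}\omega_k^{-1}\Big)\Big[\Big(n_1+\sum_{S}\omega_k\Big)\Big(n_2+\sum_{S}\omega_k\Big)-\Big(\sum_{S}\omega_k\alpha_k\Big)\Big(\sum_{S}\omega_k\beta_k\Big)\Big].
\]
This is positive if $S$ is empty. For a given nonempty $S$, it is smallest when $T_1=T_2=S$. Hence \eqref{U1}, with all carriers allowed, is equivalent to \eqref{U2}.

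A violating pattern certifies the failure of \eqref{U1} in polynomial time, so the problem is in coNP. For hardness, we use the NP-complete form of \textsc{Subset Sum} that asks whether some nonempty subfamily of given nonzero integers $z_1,\dots,z_N$ has sum zero. It is obtained from the usual form \cite{GJ} by appending the negative of the target. Put $\alpha_k=1+1/(2z_k)$ and $\beta_k=1-1/(2z_k)$. These gains are positive, satisfy \eqref{C1}, and have $\omega_k=4z_k^2$. Moreover,
\[
\Big(\sum_S\omega_k\Big)^2-\Big(\sum_S\omega_k\alpha_k\Big)\Big(\sum_S\omega_k\beta_k\Big)=4\Big(\sum_Sz_k\Big)^2 .
\]
Thus \eqref{U2} holds exactly when no nonempty subfamily has sum zero. \qed

\section{Proof of Theorem \ref{T4}}\label{AE}

Write $\gamma=\gamma_{s,N}$.

\subsection{Sufficiency}

Fix a pattern $T$ with nonempty sets. Let $(\m x,\m m)$ solve \eqref{lin} for this pattern, and put $\m y(k)=\m H(k)\m x(k)$. Then $x_q(k)=m_q-y_q(k)$ on $T_q$, and $x_q(k)=0$ elsewhere. Since $\sum_kx_q(k)=0$, the number $m_q$ is the mean of $y_q$ over $T_q$. Hence $\|(x_q(k))_k\|_s\le\gamma\|(y_q(k))_k\|_s$. Taking $\ell_s$ norms over both indices gives
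\[
\big\|(w_qx_q(k))_{q,k}\big\|_s\le\gamma\big\|(w_qy_q(k))_{q,k}\big\|_s
\le\gamma\max_k\|\m H(k)\|_{s,\m w}\,\big\|(w_qx_q(k))_{q,k}\big\|_s .
\]
By \eqref{U3}, $\m x=\m 0$, and then $\m m=\m 0$. So $\Delta(T)\ne0$.

The same argument applies when all gains are multiplied by a number in $[0,1]$. At zero gains, $\Delta(T)=\prod_q|T_q|>0$. By continuity \eqref{U1} holds, and Theorem~\ref{T3} gives uniqueness in $\G$. Without masks, $\kappa=1$ and $\rho(\m H(k))\le\|\m H(k)\|_{s,\m w}<1$, so Theorem~\ref{T2} extends uniqueness to the matrix game.

\subsection{Optimality of the constant}

Choose $n\le N$ and $\m f\in\mathbb R^n$, with mean $\bar f$, such that $\|\m f\|_s=1$ and $\m g=\m f-\bar f\m 1$ has norm $\gamma$. For $k=1,\dots,n$, let $\m f_k$ and $\m g_k$ be the cyclic shifts of $\m f$ and $\m g$ by $k$ places. Put
\[
\bxi_k=(\m g_k,-\m g_k),\qquad\bet_k=(\m f_k,-\m f_k)\ \in\mathbb R^{2n}.
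\]
Then $\|\bxi_k^\pm\|_s=\gamma$ and $\|\bet_k^\pm\|_s=1$. By duality, there are nonnegative vectors $\bpsi_{k,\pm}$ of dual norm $1/\gamma$, supported within the supports of $\bxi_k^\pm$, such that $\bpsi_{k,\pm}^T\bxi_k^\pm=1$. The nonnegative matrix
\[
\m B_k=\bet_k^-\bpsi_{k,+}^T+\bet_k^+\bpsi_{k,-}^T
\]
satisfies $\m B_k\bxi_k=-\bet_k$. The vectors $\bet_k^\pm$ have disjoint supports, as do the $\bpsi_{k,\pm}$, so $\|\m B_k\|_s\le1/\gamma$.

Take $Q=4n$ and, for $k\le n$,
\[
\m H(k)=\begin{bmatrix}\m 0&\m B_k\\ \m B_k&\m 0\end{bmatrix},\qquad\m x(k)=(\bxi_k,\bxi_k).
\]
For $k>n$, set $\m H(k)=\m 0$ and $\m x(k)=\m 0$. These gain matrices are nonnegative, have zero diagonal, and have norm at most $1/\gamma$. We have $\sum_k\m x(k)=\m 0$, and for $k\le n$ the vector
\[
(\m I+\m H(k))\m x(k)=\bar f\,(-\m 1,\m 1,-\m 1,\m 1)
\]
does not depend on $k$. Taking it as $\m m$ gives a nonzero solution of \eqref{lin} for the pattern $T_q=\{1,\dots,n\}$. Thus $\Delta(T)=0$, and Theorem~\ref{T3} provides noise levels with several equilibria, for unit budgets and no masks. \qed

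\end{document}
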